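# The Exact Second-Order Coding Rate of Large MIMO Quasi-Static Channels with General Fading

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limiting optimal error probability of a quasi-static multiple-input multiple-output (MIMO) channel, known at the receiver, when the numbers of antennas grow proportionally and the rate is a second-order perturbation of the ergodic capacity. The fading may be non-Gaussian and spatially correlated, and may have a line-of-sight component. The answer is the outage probability smoothed by a Gaussian whose variance is a simple function of the capacity-achieving input covariance. For i.i.d. fading we obtain a closed form for every centered law of finite variance. For Rayleigh fading, this shows that the upper bound of Hoydis, Couillet and Piantanida is exact at every second-order rate.

## I. Introduction

Short packets sent through large antenna arrays fall between two classical theories. Outage analysis accounts for the fading but lets the block-length $n$ tend to infinity. The normal approximations of Strassen [2], Hayashi [3] and Polyanskiy, Poor and Verdú [4] account for finite $n$, but on a quasi-static channel with a fixed number of antennas their second-order term vanishes [5]. When $n$ is comparable to the numbers $K$ and $N$ of transmit and receive antennas, fading and noise contribute at the same order.

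Hoydis, Couillet and Piantanida [1] studied this regime for i.i.d. Rayleigh fading. With $\beta=n/K$ and $c=N/K$, they bounded the optimal error probability at second-order rate $r$ by
$$\min\{\Phi(r/\theta_-),\tfrac12\}\le \mathbb P_e(r|\beta,c)\le\Phi(r/\theta_+),\tag{1}$$
where $\theta_-<\theta_+$ are explicit. The gap arises because the variance of the information density depends on a fourth-order moment of the codeword, which the power constraint does not control. Pairs of bounds of this kind were later obtained for Rayleigh-product [6] and Jacobi [7] channels. These models are all isotropic, as are the block-fading channels of Collins and Polyanskiy [8]. For non-Gaussian or correlated fading, central limit theorems (CLTs) for the mutual information are available [9]–[11], but they describe outage rather than coding at finite block-length.

### A. Contribution and outline

We prove matching bounds without assuming that the fading is Gaussian or isotropic.

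- Theorem 2 gives the optimal error probability for a general fading model, at all rates and for all $n=O(K)$. A slightly weaker form holds for every $n$.
- Corollary 1 gives a normal approximation, uniform in $n$ and in the rate, for Gaussian fading with non-separable correlation and a line of sight.
- Theorem 3 computes $\mathbb P_e(r|\beta,c)$ for every centered i.i.d. law of unit variance, with no further moment condition.

The new ingredient is the converse. We show that a codeword either has the same information spectrum as a Gaussian codeword, or produces an output that is exponentially unlikely under the capacity-achieving output law. To see this, we split the receive antennas into groups. The groups give conditionally independent unbiased estimates of the codeword, so every moment of the information density can be estimated from one channel output.

The principle that good codes look Gaussian, together with its link to concentration of measure, comes from Polyanskiy and Verdú [12]. Mixtures of auxiliary output laws were used by Hayashi [3].

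Section II describes the model and Section III states the results. The proofs are in the appendices.

### Notation and definitions

We write $A^*$, $\|A\|$ and $\|A\|_F$ for the adjoint, spectral norm and Frobenius norm, and set $\langle A,A'\rangle=\operatorname{tr}A^*A'$. For a random variable, $\|\cdot\|_p=(\mathbb E|\cdot|^p)^{1/p}$. The standard normal distribution function is $\Phi$, and a *standard* matrix has i.i.d. $\mathcal{CN}(0,1)$ entries. Limits are taken as $K\to\infty$, possibly along a subsequence. The symbols $O_P$ and $o_P$ denote orders in probability. Positive constants $C$ and $c_0$ may change from line to line and never depend on $K$, $n$ or the code.

## II. Channel model and problem statement

The channel is
$$Y=HTX+W,\qquad \|X\|_F^2\le nK.\tag{2}$$
Here $X\in\mathbb C^{K\times n}$ is the codeword, $W\in\mathbb C^{N\times n}$ is standard noise, and $T\in\mathbb C^{K\times K}$ is a deterministic transmit correlation matrix. The fading $H\in\mathbb C^{N\times K}$ is independent of $(X,W)$ and is known to the receiver only. We denote by $\epsilon^*(n,M)$ the infimum of the average error probability over codes with $M$ codewords.

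**Assumption 1.** We have $H=H_0+RG/\sqrt K$, where $H_0$ and $G$ are independent and $R\in\mathbb C^{N\times N}$ is deterministic. For a constant $\Lambda$:

- **(A1)** $N\le\Lambda K$, $\ \|R\|,\|R^{-1}\|,\|T\|\le\Lambda$, and $\|T\|_F^2\ge K/\Lambda$.
- **(A2)** The entries of $G$ are independent and centered. The variables $|G_{ij}|^4$ are uniformly integrable over $i,j,K$, and $\sum_i\mathbb E|G_{ij}|^2\ge K/\Lambda$ for every $j$.
- **(A3)** $\mathbb E\|H_0\|\le\Lambda$, and $\operatorname{Var}\phi(H_0)\le\frac\Lambda K\mathbb E\|\nabla\phi(H_0)\|_F^2$ for all locally Lipschitz $\phi$.

A deterministic $H_0$ gives Rician Kronecker fading with a variance profile and non-Gaussian entries. A Gaussian $H_0$ adds non-separable correlation. The matrix $T$ may be singular.

Let $P$ maximize $\mathbb E\log\det(I+HTPT^*H^*)$ over $P\succeq0$ with $\operatorname{tr}P\le K$. Define
$$Q=TPT^*,\qquad \Sigma=I+HQH^*,\qquad L=\log\det\Sigma,$$
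$$\mu=\tfrac1K\mathbb E\operatorname{tr}(I-\Sigma^{-1}),\qquad V=2\mu K-\mu^2\operatorname{tr}P^2.$$
Lemma 4 shows that $V$ is of order $K$. The second-order scale is $s=\sqrt{n(n+K)}$, and the *smoothed outage probability* is
$$\Psi(x)=\mathbb E\,\Phi\!\left(\frac{x-nL}{\sqrt{nV}}\right).$$

The *i.i.d. model* has $T=I$, $N=cK$ and $H=G/(\sigma\sqrt K)$, where the $G_{ij}$ are i.i.d. with a fixed law of mean zero and variance one. Let $\delta_0>0$ solve $\sigma^2\delta_0=c-\delta_0/(1+\delta_0)$. The limiting capacity per antenna is
$$\mathcal C=\log(1+\delta_0)+c\log\Big(1+\frac1{\sigma^2(1+\delta_0)}\Big)-\frac{\delta_0}{1+\delta_0}.$$
As in [1], $\mathbb P_e(r|\beta,c)$ is the infimum of the limit superior of the error probability over code sequences with $n=\beta K$ and $\liminf(\log M-nK\mathcal C)/\sqrt{nK}\ge r$.

## III. Main result

Write $\Omega=(H_0,G)$. Given $\Omega$, let $\mathbb Q$ be the law under which the columns of $Y$ are i.i.d. $\mathcal{CN}(0,\Sigma)$. Put
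$$E=\Sigma^{-1}H,\qquad B=H^*E,\qquad \bar B=\mathbb EB,\qquad Z=TX.$$
Since $\operatorname{tr}BQ=\operatorname{tr}(I-\Sigma^{-1})$, the information density $\imath=\log(d\mathbb P_{Y|X,H}/d\mathbb Q)$ equals
$$\imath=nL+\operatorname{tr}\bar B(ZZ^*-nQ)+sJ(Z),\tag{3}$$
where
$$sJ(Z)=\operatorname{tr}(B-\bar B)(ZZ^*-nQ)+2\operatorname{Re}\operatorname{tr}W^*EZ-\operatorname{tr}(I-\Sigma^{-1})(WW^*-nI).$$

Fix arbitrary sequences $n=n_K$ and $M=M_K$, and set $\xi=(nL-\log M)/s$ and $v=nV/s^2$. We call a sequence of inputs *normal* if
$$\mathbb E\big[g(\xi)\big(e^{\mathrm itJ(TX)}-e^{-t^2v/2}\big)\big]\to0$$
for all real $t$ and all continuous $g$ on $[-\infty,\infty]$. Thus $J$ is asymptotically Gaussian and independent of $\xi$.

**Theorem 1.** *Let Assumption 1 hold.*

*(i) The input $X_G$ with i.i.d. $\mathcal{CN}(0,P)$ columns is normal. For each $\alpha>0$, the event*
$$0\le nK-\|X_G\|_F^2\le\alpha\sqrt{n\operatorname{tr}P^2}\tag{4}$$
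*has probability tending to $\Phi(\alpha)-\frac12$, and $X_G$ conditioned on it is also normal.*

*(ii) There is a function $\rho(\Omega,Y)\ge1$, with $\int\rho\,d\mathbb Q\le4$ for every $\Omega$, that has the following property. Every sequence of admissible codewords has a subsequence which is normal, or along which $J-s^{-1}\log\rho\to-\infty$ in probability.*

*Proof:* See Appendix D. ∎

This dichotomy determines the optimal error probability.

**Theorem 2.** *Let Assumption 1 hold. For every $\alpha>0$, uniformly in $n\ge1$ and $M\ge1$,*
$$\Psi(\log M-\alpha s)-o(1)\le\epsilon^*(n,M)\le\Psi(\log M+\alpha s)+o(1).\tag{5}$$
*In particular, uniformly in $M$ and in $n\le\Lambda K$,*
$$\epsilon^*(n,M)=\mathbb E\,\Phi\!\left(\frac{\log M-nL}{\sqrt{nV}}\right)+o(1).\tag{6}$$
*If $\lim_{\alpha\downarrow0}\limsup_K\sup_x\Pr[|L-x|\le\alpha]=0$, then (6) holds uniformly in all $n$.*

*Proof:* See Appendix B. ∎

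**Corollary 1 (Correlated Rician fading).** *Suppose that the real and imaginary parts of the entries of $H$ are jointly Gaussian, and that their covariance matrix has all its eigenvalues in $[1/(\Lambda K),\Lambda/K]$. Let $\|\mathbb EH\|\le\Lambda$ and $1/\Lambda\le N/K\le\Lambda$, and let $T$ satisfy (A1). Then*
$$\sup_{n,M}\left|\epsilon^*(n,M)-\Phi\!\left(\frac{\log M-n\mathbb EL}{\sqrt{nV+n^2\operatorname{Var}L}}\right)\right|\to0 .$$

**Theorem 3 (I.i.d. fading).** *Consider the i.i.d. model.*

*(i) Suppose $\mathbb E|G_{11}|^4<\infty$. Set $\vartheta=|\mathbb EG_{11}^2|$, $\kappa=\mathbb E|G_{11}|^4-2-\vartheta^2$, $\gamma=\delta_0^2/(c(1+\delta_0)^2)$, and*
$$\mathcal B=\tfrac12\log(1-\vartheta^2\gamma)-\tfrac12\kappa\gamma,\qquad \omega^2=-\log(1-\gamma)-2\mathcal B,\qquad v_0=1-(1+\delta_0)^{-2}.$$
*Then, uniformly in $n$ and $M$,*
$$\epsilon^*(n,M)=\Phi\!\left(\frac{\log M-nK\mathcal C-n\mathcal B}{\sqrt{nKv_0+n^2\omega^2}}\right)+o(1).$$
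*Consequently, for every real $r$,*
$$\mathbb P_e(r|\beta,c)=\Phi\!\left(\frac{r-\sqrt\beta\,\mathcal B}{\sqrt{v_0+\beta\omega^2}}\right).\tag{7}$$

*(ii) If $\mathbb E|G_{11}|^4=\infty$, then $\mathbb P_e(r|\beta,c)=1$ for every real $r$.*

*Proofs:* See Appendix E. ∎

**Remark 1 (Rayleigh fading).** Here $\vartheta=\kappa=0$. In [1],
$$\theta_+^2=-\beta\log(1-\gamma)+c+\sigma^4\delta_0'-\delta_0'(1+\delta_0)^{-4},$$
where the prime denotes differentiation in $\sigma^2$. The equation for $\delta_0$ gives $\delta_0'=-\delta_0/(\sigma^2+(1+\delta_0)^{-2})$. The last three terms therefore sum to $c-\sigma^2\delta_0+\delta_0(1+\delta_0)^{-2}=v_0$. Hence (7) reads $\mathbb P_e(r|\beta,c)=\Phi(r/\theta_+)$ for all $r$, and the upper bound in (1) is exact.

**Remark 2 (The component $G$ cannot be dropped).** Let $K=2N$, $T=I$, and let $n$ be even. Take $H=\sqrt\varrho\,(I_N\ \ 0)\,\mathsf U$, where $\mathsf U$ is Haar distributed on the compact symplectic group, that is, on the unitary matrices of the form
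$$\begin{pmatrix}A_1&A_2\\-\bar A_2&\bar A_1\end{pmatrix}.$$
This $H$ satisfies (A3) [20, Ch. 5]. With $t=\varrho/(1+\varrho)$, Schur's lemma gives $\bar B=\frac t2I$. Hence $P=I$, $L=N\log(1+\varrho)$ and $V=N(2t-t^2/2)$.

Now use only codewords of the same block form. Then $\mathsf UX$ has this form too, so the map from the top half of $X$ to the top half of $\mathsf UX$ is a real-linear isometry. The receiver can invert it and obtain $Nn$ uses of the complex Gaussian channel with signal-to-noise ratio $\varrho$. By [3], [4], this achieves the normal approximation with variance $nN(2t-t^2)<nV$, so (6) fails at negative second-order rates. The mechanism is the gain from orthogonal designs found in [8]. By Theorem 2, an independent component $G$ of any fixed strength removes it.

## IV. Summary and directions for future work

The second-order performance of a large quasi-static MIMO channel is determined by the law of the mutual information $L$ and by the single number $V$. Gaussian codes conditioned on a power shell attain it.

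Three questions are left open. Our compactness argument gives no rate for the $o(1)$ terms. For $n/K\to\infty$ we have verified the condition for (6) only in the settings of Corollary 1 and Theorem 3(i). Finally, Assumption 1 excludes line-of-sight matrices of unbounded norm.

## Appendix A. Auxiliary results on information spectrum

The following are forms of the bounds of Verdú and Han [13] and of Shannon [14]. Let $\tau>0$.

**Lemma 1.** *Let $\mathbb Q$ and $\imath$ be defined from any $Q\succeq0$. If $\rho\ge1$ and $\int\rho\,d\mathbb Q\le4$ for every $\Omega$, then*
$$1-\epsilon^*(n,M)\le\sup_{\|X\|_F^2\le nK}\Pr[\imath-\log\rho>\log M-\tau]+4e^{-\tau}.$$

*Proof:* Where $\imath-\log\rho\le\log M-\tau$, the density of the output with respect to $\mathbb Q$ is at most $Me^{-\tau}\rho$. The decoding regions are disjoint. Averaging over the $M$ messages, correct decoding on this event has probability at most $4e^{-\tau}$. ∎

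**Lemma 2.** *If $\mathcal D$ is a set of admissible inputs and $p=\Pr[X_G\in\mathcal D]>0$, then*
$$\epsilon^*(n,M)\le\Pr[\imath\le\log M+\tau\mid X_G\in\mathcal D]+e^{-\tau}/p.$$

*Proof:* Draw the codewords independently from $X_G$ conditioned on $\mathcal D$. Decode to the unique codeword with $\imath>\log M+\tau$. Given $\Omega$, the output law is at most $\mathbb Q/p$. By Markov's inequality, each wrong codeword exceeds the threshold with probability at most $e^{-\tau}/(Mp)$. ∎

## Appendix B. Proof of Theorem 2

Suppose that one of the bounds in (5) fails by a fixed amount along some sequence $(K,n,M)$. Pass to a subsequence on which $v$ converges and $\xi$ converges in law to some $\xi_\infty$ in $[-\infty,\infty]$.

Let $\mathcal N$ be an independent standard normal variable, and let $\chi$ be the limit in law of $\xi+\sqrt v\,\mathcal N$. For normal inputs, $\xi+J$ also converges in law to $\chi$. Moreover,
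$$\Psi(\log M+as)=\Pr[\xi+\sqrt v\,\mathcal N\le a].$$

### A. Lower bound

By Lemma 4, the middle term of (3) is at most $\mu(\|X\|_F^2-nK)\le0$. Lemma 1 with $\tau=\alpha s/2$ therefore gives codewords for which
$$1-\epsilon^*\le\Pr[\xi+J-s^{-1}\log\rho>-\alpha/2]+o(1).$$
Take the subsequence provided by Theorem 1(ii). In the normal case, the limit superior of the right side is at most $\Pr[\chi\ge-\alpha/2]$, since $\rho\ge1$. In the other case, it is at most $\Pr[\xi_\infty=+\infty]$. Both numbers are at most
$$\Pr[\chi>-\alpha]\le\liminf\big(1-\Psi(\log M-\alpha s)\big).$$
So the lower bound cannot fail.

### B. Upper bound

Let $\mathcal D$ be the shell (4) with a parameter $\alpha'$. The columns of $X_G$ lie in the range of $P$. By Lemma 4, on $\mathcal D$ the middle term of (3) equals $\mu(\|X_G\|_F^2-nK)\ge-C\alpha's$. Lemma 2 with $\tau=\alpha's$ and Theorem 1(i) give
$$\limsup\epsilon^*\le\Pr[\chi\le(C+1)\alpha'].$$
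For small $\alpha'$ this is at most $\Pr[\chi<\alpha]\le\liminf\Psi(\log M+\alpha s)$. This proves (5).

For $n\le\Lambda K$, the function $\Psi$ is Lipschitz with constant $(2\pi nV)^{-1/2}\le C/s$. For $n\ge K$,
$$\Psi(x+\alpha s)-\Psi(x-\alpha s)\le\sup_y\Pr[|L-y|\le2\alpha].$$
Letting $\alpha\downarrow0$ proves both statements about (6). ∎

## Appendix C. Concentration tools and related results

**Lemma 3 (Standard inequalities).**

*(a) If $G'\in\mathbb C^{N\times K}$ has independent centered entries with $\|G'_{ij}\|_p\le a$, where $p\ge4$ and $N\le\Lambda K$, then $\big\|\,\|G'\|\,\big\|_p\le C_pa\sqrt K$.*

*(b) Under (A3), for $p\ge2$, $\ \|\phi(H_0)-\mathbb E\phi(H_0)\|_p\le C_pK^{-1/2}\big\|\,\|\nabla\phi(H_0)\|_F\big\|_p$.*

*(c) Let $f$ be a real function of independent variables. If $f^a$ does not depend on the $a$-th variable, then $\operatorname{Var}f\le\sum_a\mathbb E(f-f^a)^2$. If changing the $a$-th variable changes $f$ by at most $d_a$, a function of the other variables, then $\|f-\mathbb Ef\|_p\le C_p\|(\sum_ad_a^2)^{1/2}\|_p$ for $p\ge2$.*

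*(d) A standard $a\times b$ matrix has expected norm at most $C\sqrt{a+b}$. A 1-Lipschitz function of it exceeds its mean by $t$ with probability at most $e^{-t^2}$. A set at distance at least $t$ from a set of probability at least $\frac12$ has probability at most $e^{-t^2}$.*

Part (a) combines Latała's theorem [15] with the Hoffmann-Jørgensen inequality [16, Ch. 6]. Part (b) follows by applying (A3) to $(\phi-m)_\pm^{p/2}$, with $m$ a median, and using Hölder's inequality. Parts (c) and (d) are in [17, Chs. 3, 5, 10, 15]. In particular, $\|H_0\|$ has bounded moments of all orders, and $\mathbb E\|H\|^4\le C$.

**Lemma 4 (The optimal covariance).** *We have*
$$T^*\bar BT\preceq\mu I,\qquad T^*\bar BTP=\mu P,\qquad \operatorname{tr}P=K,\qquad \mu P\preceq I,\qquad c_0\le\mu\le\Lambda.$$
*Hence $\|P\|,\|Q\|\le C$ and $\mu K\le V\le2\mu K$.*

*Proof:* The gradient of $\mathbb EL$ in $P$ is $T^*\bar BT$. Optimality gives $K\|T^*\bar BT\|=\operatorname{tr}(T^*\bar BTP)=\mu K$, which is the first claim. Next,
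$$\operatorname{tr}T^*BT\ge\|HT\|_F^2-\|HT\|^2\operatorname{tr}(I-\Sigma^{-1}),$$
and $\mathbb E\|HT\|_F^2\ge c_0K$ by (A1) and (A2). Taking expectations and applying Cauchy–Schwarz gives $\mu\ge c_0-C\sqrt\mu$. Thus $\mu$ is bounded below, and clearly $\mu\le N/K$.

The equality $\operatorname{tr}(T^*\bar BTP)=\mu K$ now forces $\operatorname{tr}P=K$ and $T^*\bar BTP=\mu P$. Finally,
$$S=P^{1/2}T^*BTP^{1/2}$$
satisfies $0\preceq S\preceq I$ and $\mathbb ES=\mu P$. ∎

The next lemma approximates $B$ by a matrix whose linear statistics have moments of all orders, although $G$ has only four.

**Lemma 5.** *For each $\eta\in(0,1)$ there is a $\sigma$-field $\mathcal F_\eta$, on an extension of the probability space of $\Omega$, such that $B_\eta=\mathbb E[B|\mathcal F_\eta]$ satisfies*
$$\|\operatorname{tr}A(B-B_\eta)\|_2\le\frac{\eta\|A\|_F}{\sqrt K},\qquad \|\operatorname{tr}A(B_\eta-\bar B)\|_p\le\frac{C_{p,\eta}\|A\|_F}{\sqrt K}$$
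*for all deterministic Hermitian $A$ and all $p\ge2$. In particular, $\operatorname{Var}\operatorname{tr}AB\le C\|A\|_F^2/K$.*

*Proof:* Let $D=I-BQ=(I+H^*HQ)^{-1}$. For every $H$,
$$\|EQ\|\le C,\qquad \|DQ^{\phantom*}\!\!-DQ\|=0,\qquad 0\preceq QD\preceq Q,\qquad \|E\|+\|D\|\le C(1+\|H\|).$$
Take two matrices $H$ and $H'=H+\Delta$, and mark with a prime the quantities built from $H'$ with the same $Q$. The identities $E^*=DH^*$ and $B'-B=D(H'^*H'-H^*H)D'^*$ give
$$B'-B=D\Delta^*E'+E^*\Delta D'^*,\qquad E'^*-E^*=D\Delta^*\Sigma'^{-1}-E^*\Delta QE'^*.\tag{8}$$

*Changing one entry.* Let $\Delta=zRe_ie_j^*$, and put $x=De_j$ and $y=E^*Re_i$. By (8),
$$B'-B=\bar z\,xy'^*+z\,yx'^*,$$
$$x'-x=-\bar z\,(y'^*Qe_j)\,x-z\,(x'^*Qe_j)\,y,$$
$$y'-y=\bar z\,(e_i^*R^*\Sigma'^{-1}Re_i)\,x-z\,(e_j^*Qy')\,y.$$
The four scalars in parentheses are bounded by $C$, whatever $H$ and $z$ are. Define
$$f=\operatorname{tr}AB,\qquad w_{ij}=|x^*Ay|+K^{-1/2}\big(|x^*Ax|+|y^*Ay|\big).$$
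Let $f^{ij}$ and $w_{ij}^\circ$ be the values of $f$ and $w_{ij}$ when $G_{ij}$ is set to zero. Taking $z=\pm G_{ij}/\sqrt K$ above yields
$$|f-f^{ij}|\le CK^{-1/2}(1+|G_{ij}|^2)\,w_{ij}^\circ,\qquad w_{ij}^\circ\le C(1+|G_{ij}|^2)\,w_{ij}.\tag{9}$$
The terms of $w_{ij}$ are entries of $D^*AE^*R$, $D^*AD$ and $R^*EAE^*R$. Hence
$$\sum_{i,j}w_{ij}^2\le C(1+\|H\|)^4\|A\|_F^2.\tag{10}$$

*Hiding the large entries.* Fix a small $\theta>0$ and mark each entry of $G$ independently with probability $\theta$. Call an entry *hidden* if it is marked or if $|G_{ij}|>1/\theta$. Let $\mathcal F$ be generated by $H_0$, the set of hidden positions, and the values of the other entries. Given $\mathcal F$, the entries are independent, and $\mathbb E[|G_{ij}|^4\mid\mathcal F]\le C_\theta$.

The variable $w_{ij}^\circ$ is independent of $G_{ij}$, both unconditionally and given $\mathcal F$. With probability at least $\frac12$ we have $|G_{ij}|\le C$ in the first case and $|G_{ij}|\le C_\theta$ in the second. So (9) gives
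$$\mathbb E(w_{ij}^\circ)^2\le C\,\mathbb Ew_{ij}^2,\qquad \mathbb E[(w_{ij}^\circ)^2|\mathcal F]\le C_\theta\,\mathbb E[w_{ij}^2|\mathcal F].\tag{11}$$
Apply Lemma 3(c) to the hidden entries, given $\mathcal F$. By (9)–(11),
$$\mathbb E\operatorname{Var}(f|\mathcal F)\le\frac{C\|A\|_F^2}{K}\max_{i,j}\mathbb E\big[(1+|G_{ij}|^4)\mathbf 1\{(i,j)\text{ hidden}\}\big].$$
By uniform integrability, the maximum tends to zero with $\theta$. Choosing $\theta=\theta(\eta)$ and $\mathcal F_\eta=\mathcal F$ proves the first bound.

*Higher moments.* Given $H_0$, the variable $\mathbb E[f|\mathcal F]$ is a function of independent data, one for each position. By (9), changing the datum at $(i,j)$ changes it by at most $d_{ij}=C_\theta K^{-1/2}\mathbb E[w_{ij}^\circ|\mathcal F]$. By (10) and (11),
$$\sum_{i,j} d_{ij}^2\le C_\theta K^{-1}\|A\|_F^2\,\mathbb E[(1+\|H\|)^4|\mathcal F].$$
The last factor has bounded moments of all orders. Indeed, Lemma 3(a) applies to $G-\mathbb E[G|\mathcal F]$ conditionally with $p=4$. It applies for every $p$ to $\mathbb E[G|\mathcal F]$, whose entries are independent, centered and bounded. Lemma 3(c) thus gives the required bound for $\mathbb E[f|\mathcal F]-\mathbb E[f|H_0]$.

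Finally, (8) gives $\|\nabla_Hf\|_F\le C(1+\|H\|)^2\|A\|_F$. Lemma 3(b) then gives the required bound for $\mathbb E[f|H_0]-\mathbb Ef$. ∎

We now construct the estimates of the codeword. Put $U=G/\sqrt K$.

**Lemma 6.** *Fix $m\ge1$. For large $K$, the rows of $G$ can be partitioned into sets $I_1,\dots,I_m$, with coordinate projectors $\Pi_l$, so that $\Gamma_l=\mathbb E\,U^*\Pi_lU\succeq(2m\Lambda)^{-1}I$. Define*
$$F_l=\Gamma_l^{-1}U^*\Pi_lR^{-1},$$
*and let $\mathcal G_l$ be generated by $H_0$, $W$ and the rows of $G$ outside $I_l$. Then $\|F_l\|=O_P(1)$.*

*If $Y=HZ+W$ with $Z$ deterministic, then $F_{l'}Y$ is $\mathcal G_l$-measurable for $l'\ne l$. Moreover, for every $\mathcal G_l$-measurable matrix $A$,*
$$\mathbb E\big[|\langle A,F_lY-Z\rangle|^2\,\big|\,\mathcal G_l\big]\le\frac{C_m}K\big(\|Z\|^2+\|H_0Z+W\|^2\big)\|A\|_F^2.\tag{12}$$

*Proof:* The $\Gamma_l$ are diagonal. A uniformly random assignment of the rows works, by (A2), Hoeffding's inequality and a union bound over the $mK$ diagonal entries. The norm bound follows from Lemma 3(a). We have
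$$F_lY-Z=\Gamma_l^{-1}\big[(U^*\Pi_lU-\Gamma_l)Z+U^*\Pi_lR^{-1}(H_0Z+W)\big],$$
which involves only the rows of $G$ in $I_l$. This gives the measurability claim.

Set $A'=\Gamma_l^{-1}A$ and let $u_i$ be the rows of $U$. The first term contributes a sum of at most $N$ independent centered quadratic forms $u_iZA'^*u_i^*$. Each has variance at most $CK^{-2}\|ZA'^*\|_F^2$. The second term contributes a linear form in $\bar U$, of variance at most $CK^{-1}\|(H_0Z+W)A'^*\|_F^2$. ∎

## Appendix D. Proof of Theorem 1

### Outline of the proof

Step 1 treats Gaussian inputs. Step 2 writes the moments of the information density as polynomials in the codeword, which we call tests. Step 3 shows that each test can be evaluated from the channel output. Step 4 builds $\rho$ and shows that a codeword is heavily penalized unless it passes every test.

### Step 1: Gaussian inputs

Write $X_G=P^{1/2}\Xi$ with $\Xi$ standard, and put $T_0=TP^{1/2}$ and $Z_G=T_0\Xi$. Let $\zeta_t$ be the vector obtained by stacking the $t$-th columns of $\Xi$ and $W$. Then
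$$sJ(Z_G)=\sum_{t=1}^n(\zeta_t^*\mathsf M\zeta_t-\operatorname{tr}\mathsf M),\qquad \mathsf M=\begin{pmatrix}S-\mu P&T_0^*E^*\\ET_0&\Sigma^{-1}-I\end{pmatrix},$$
and $\|\mathsf M\|\le2$. We have $\|ET_0\|_F^2=\operatorname{tr}(S-S^2)$ and $\operatorname{tr}(I-\Sigma^{-1})^2=\operatorname{tr}S^2$. By Lemma 5,
$$\operatorname{tr}\mathsf M^2=V+2\operatorname{tr}[(S-\mu P)(I-\mu P)]=V+O_P(1).$$

The energy $\|X_G\|_F^2-nK$ is a sum of the same type, with kernel $\mathsf P=\operatorname{diag}(P,0)$. Lemma 5 also gives $\operatorname{tr}\mathsf M\mathsf P=O_P(1)$. For Hermitian $A$ and $|z|\,\|A\|\le\frac12$,
$$\log\mathbb E\,e^{z(\zeta_1^*A\zeta_1-\operatorname{tr}A)}=\tfrac12z^2\operatorname{tr}A^2+O(|z|^3\|A\|\operatorname{tr}A^2).\tag{13}$$
Apply this given $\Omega$, with $z=\mathrm i$ and $A=t\mathsf M/s+u\mathsf P/\sqrt{n\operatorname{tr}P^2}$. Then $\|A\|\to0$ and $n\operatorname{tr}A^2=t^2v+u^2+o_P(1)$.

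Thus $J(Z_G)$ and the normalized energy are asymptotically Gaussian with variances $v$ and $1$. They are asymptotically independent of each other and of $\xi$. This proves (i).

### Step 2: Polynomial tests

Let $\tilde E=E\,\mathbf 1\{\|H\|\le1/\eta\}$. For $Z_1,Z_2\in\mathbb C^{K\times n}$, define
$$\begin{aligned}sJ_\eta(Z_1,Z_2)={}&\operatorname{Re}\operatorname{tr}(B_\eta-\bar B)(Z_1Z_2^*-nQ)+\operatorname{Re}\operatorname{tr}W^*\tilde E(Z_1+Z_2)\\&-\operatorname{tr}(I-\Sigma^{-1})(WW^*-nI),\end{aligned}$$
and write $J_\eta(Z)=J_\eta(Z,Z)$. This function is real-affine in each argument.

Let $\nu=1+\max_l\|Z_l\|/\sqrt{n+K}$, where the maximum is over the arguments in use. Then $\|Z_l\|_F^2\le2\nu^2nK$ and $\|Z_1Z_2^*-nQ\|_F\le C\nu^2s\sqrt K$. Lemma 5, the bound $\mathbb E\|H\|^4\le C$, and the moments of linear and quadratic forms in $W$ give
$$\|J(Z)-J_\eta(Z)\|_2\le C\eta\nu^2,\qquad \|J_\eta(Z_1,Z_2)\|_p\le C_{p,\eta}\nu^2,\tag{14}$$
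$$\|J_\eta(Z_1+\Delta,Z_2)-J_\eta(Z_1,Z_2)\|_p\le\frac{C_{p,\eta}\,\nu\sqrt{n+K}}{s\sqrt K}\|\Delta\|_F=\frac{C_{p,\eta}\,\nu}{\sqrt{nK}}\|\Delta\|_F.$$
The same bound holds for the second argument.

Fix a countable dense set of real continuous functions $g$ on $[-\infty,\infty]$ that contains $g=1$. For each such $g$, each $\eta\in\{\frac12,\frac13,\dots\}$ and each $k\ge1$, define the *test*
$$\Theta(Z_1,\dots,Z_{2k})=\mathbb E\Big[g(\xi)\prod_{l=1}^kJ_\eta(Z_{2l-1},Z_{2l})\Big].$$
This is a deterministic function, affine in each argument. Write $\Theta(Z)=\Theta(Z,\dots,Z)$ and $\bar\Theta=\mathbb E\,\Theta(Z_G)$. By Hölder's inequality, its gradient in each argument satisfies
$$\|\nabla_l\Theta\|_F\le C_\Theta\,\nu^{2k}/\sqrt{nK}.\tag{15}$$
For $Z_G$, all moments of $\nu$ are bounded. The Gaussian Poincaré inequality therefore gives
$$\operatorname{Var}\Theta(Z_G)\le C_\Theta/(nK).\tag{16}$$

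### Step 3: Evaluating a test at the output

Use Lemma 6 with $m=2k$, and define
$$\hat\Theta(Y)=\Theta(F_1Y,\dots,F_{2k}Y).$$
We claim that, for $Y=HZ+W$ and every fixed $b$,
$$\hat\Theta(Y)-\Theta(Z)\to0\ \text{ in probability, uniformly over }\|Z\|\le b\sqrt{n+K}.\tag{17}$$
Replace the arguments one at a time. Since $\Theta$ is affine in each of them,
$$\hat\Theta(Y)-\Theta(Z)=\sum_{l=1}^{2k}\operatorname{Re}\langle A_l,F_lY-Z\rangle,$$
where $A_l$ is $\nabla_l\Theta$ evaluated at $(F_1Y,\dots,F_{l-1}Y,Z,\dots,Z)$.

The matrix $A_l$ is $\mathcal G_l$-measurable. Since $\|F_lY\|=O_P(\sqrt{n+K})$, (15) gives $\|A_l\|_F^2=O_P(1/(nK))$. By (12), the conditional second moment of each summand is $O_P((n+K)/(nK^2))=O_P(1/K)$. This proves (17).

Under $\mathbb Q$, the output is distributed as $HZ_G+W$. Hence (16) and (17) imply
$$\hat\Theta(Y)-\bar\Theta\to0\ \text{ in probability when }Y\sim\mathbb Q\text{ given }\Omega.\tag{18}$$

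### Step 4: The auxiliary density

For integers $j,q\ge1$, define
$$\mathcal E_j=\{\|Y\|\ge j\},\qquad \mathcal E_{\Theta,q}=\big\{\|Y\|\le q\sqrt{n+K},\ |\hat\Theta(Y)-\bar\Theta|\ge2/q\big\}.$$
Choose positive weights $w_{\Theta,q}$ that sum to one and do not depend on $K$. Set
$$\rho=1+\sum_j\frac{\mathbf 1_{\mathcal E_j}}{j^2\,\mathbb Q(\mathcal E_j)}+\sum_{\Theta,q}\frac{w_{\Theta,q}\mathbf 1_{\mathcal E_{\Theta,q}}}{\mathbb Q(\mathcal E_{\Theta,q})}.$$
We omit the terms whose set is null and those for which $K$ is too small for Lemma 6. Then $\rho\ge1$ and $\int\rho\,d\mathbb Q\le4$.

Let $Z=TX$ be a sequence of admissible codewords and put $\lambda=\|Z\|^2$. Along a subsequence, one of the following three cases holds. We write $o_q(1)$ for a quantity whose limit superior in $K$ tends to zero as $q\to\infty$.

**Case 1: $\lambda/(n+K)\to\infty$.** Since $\|ZZ^*\|_F^2\le C\lambda nK$, Lemma 5 gives $\mathbb E(sJ)^2\le C\lambda n$. Thus $sJ=o_P(\lambda)$, and also $s=o(\lambda)$.

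Apply (12) with $m=1$ and $A$ of rank one, with $\|A\|_F=1$ and $\langle A,Z\rangle=\sqrt\lambda$. It shows that $\|F_1Y\|\ge\sqrt\lambda/2$ with probability tending to one. So with probability $1-o_q(1)$ we have $\|\Sigma\|\le q$ and
$$\|Y\|\ge j:=\lfloor\sqrt\lambda/(2q)\rfloor.$$
When $\|\Sigma\|\le q$, Lemma 3(d) gives $\mathbb Q(\mathcal E_j)\le e^{-c_q\lambda}$ for large $K$, with $c_q>0$. On this event $\log\rho\ge c_q\lambda-2\log j$. As $q$ is arbitrary, $J-s^{-1}\log\rho\to-\infty$ in probability.

**Case 2: $\lambda=O(n+K)$, and $|\Theta(Z)-\bar\Theta|$ is bounded away from zero for some test $\Theta$.** By (17), the output lies in $\mathcal E_{\Theta,q}$ with probability $1-o_q(1)$. Consider
$$\mathcal A=\big\{\|Y\|\le q\sqrt{n+K},\ |\hat\Theta(Y)-\bar\Theta|\le1/q\big\}.$$
By (18) and Markov's inequality, with probability $1-o_q(1)$ over $\Omega$,
$$\mathbb Q(\mathcal A)\ge\tfrac12,\qquad\|\Sigma\|\le q,\qquad\max_l\|F_l\|\le q.$$
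For such $\Omega$, (15) shows that $\hat\Theta$ is Lipschitz with constant $C_{\Theta,q}/\sqrt{nK}$ on the convex set $\{\|Y\|\le q\sqrt{n+K}\}$. The sets $\mathcal A$ and $\mathcal E_{\Theta,q}$ are therefore at distance at least a constant times $\sqrt{nK}$.

Lemma 3(d), applied to $\Sigma^{-1/2}Y$, gives $\mathbb Q(\mathcal E_{\Theta,q})\le e^{-c_{\Theta,q}nK}$ with $c_{\Theta,q}>0$. Hence, with probability $1-o_q(1)$,
$$\log\rho\ge c_{\Theta,q}nK+\log w_{\Theta,q}.$$
Now $nK/s\ge K/\sqrt{K+1}\to\infty$, and $J=O_P(1)$ by (14). Again $J-s^{-1}\log\rho\to-\infty$ in probability.

**Case 3: $\lambda=O(n+K)$, and $\Theta(Z)-\bar\Theta\to0$ for every test.** This says that
$$\mathbb E[g(\xi)J_\eta(Z)^k]-\mathbb E[g(\xi)J_\eta(Z_G)^k]\to0\quad\text{for all }g,\eta,k.$$
The variable $sJ_\eta(Z_G)$ has the form found in Step 1, with $S$ and $E$ replaced by $\mathbb E[S|\mathcal F_\eta]$ and $\tilde E$. Its kernel still has norm at most $2$. By (13), $\mathbb E\cosh(2tJ_\eta(Z_G))$ is bounded as $K\to\infty$ for each fixed $t$. Consequently,
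$$\limsup_K\frac{\mathbb E(tJ_\eta(Z_G))^{2k}}{(2k)!}\le C_t4^{-k}.$$
The tests with $g=1$ give the same bound for $J_\eta(Z)$.

Expand $e^{\mathrm itx}$ to order $2k-1$, with remainder at most $(tx)^{2k}/(2k)!$. Letting $K\to\infty$ and then $k\to\infty$, we obtain
$$\mathbb E[g(\xi)e^{\mathrm itJ_\eta(Z)}]-\mathbb E[g(\xi)e^{\mathrm itJ_\eta(Z_G)}]\to0.$$
Letting $\eta\downarrow0$ and using (14), the same holds with $J$ in place of $J_\eta$. By density it holds for all continuous $g$. Since $X_G$ is normal, so is the sequence of codewords. This proves (ii). ∎

## Appendix E. Additional random matrix results

### A. Proof of Corollary 1

Write $H=H_0+G/\sqrt K$, where $G$ has i.i.d. $\mathcal{CN}(0,1/\Lambda)$ entries and $H_0$ is an independent Gaussian matrix. The Gaussian Poincaré inequality holds for $H_0$. Also, $H_0-\mathbb EH_0$ can be completed to a multiple of a standard matrix by adding an independent centered Gaussian matrix. Jensen's inequality and Lemma 3(d) then give $\mathbb E\|H_0\|\le C$. So Assumption 1 holds with a larger $\Lambda$.

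Consider the scale family $\tau H$ at $\tau=1$. Its Fisher information is at most $\Lambda K\|\mathbb EH\|_F^2+4NK\le CK^2$. With $Q$ fixed, the derivative of $\mathbb EL$ in $\tau$ is $2\mu K$. The Cramér–Rao inequality gives $\operatorname{Var}L\ge c_0$.

The gradient of $L$ in $H$ is $2EQ$, of Frobenius norm at most $C\sqrt K$. By (8), the Hessian has operator norm at most $C$. In terms of the underlying standard real Gaussian variables, the gradient and Hessian are therefore bounded by $\kappa_1=C$ and $\kappa_2=C/K$.

Chatterjee's inequality [18, Thm. 2.2] bounds the total variation distance from $L$ to the Gaussian with the same mean and variance by $2\sqrt5\,\kappa_1\kappa_2/\operatorname{Var}L$. This tends to zero. Theorem 2 now applies for all $n$ and gives the result. ∎

### B. Proof of Theorem 3(i)

Let $L_I$ and $B_I$ denote $L$ and $B$ computed with $Q=I$. We use two known results, both valid under a finite fourth moment.

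- $L_I-K\mathcal C$ converges in law to $\mathcal N(\mathcal B,\omega^2)$. This is the CLT of [10], [11]. The closed forms of the constants are in [9, Thm. 2.2 and Prop. 2.3].
- For deterministic unit vectors $e$, both $e^*B_Ie$ and $K^{-1}\operatorname{tr}B_I$ converge almost surely to $\delta_0/(1+\delta_0)$ [19, Thm. 1 and Cor. 2].

Since $\kappa\ge-1-\vartheta^2$ and $0<\gamma<1$, we have $\omega^2>0$.

By concavity, we may choose $P$ invariant under permutations of the transmit antennas. With $e=K^{-1/2}(1,\dots,1)^{\mathsf T}$, this means
$$P=I+a\Big(ee^*-\frac{I-ee^*}{K-1}\Big),$$
where $|a|\le C$ by Lemma 4. As $0\preceq B_I\preceq I$, the second result above gives $\mathbb E|\operatorname{tr}B_I(P-I)|\to0$.

Concavity gives $L-L_I\le\operatorname{tr}B_I(P-I)$, and optimality gives $\mathbb E(L-L_I)\ge0$. Together these imply $\mathbb E|L-L_I|\to0$. So $L$ satisfies the same CLT as $L_I$.

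Moreover, $P$ is a rank-one perturbation of $(1+O(1/K))I$. Hence $\mu\to\delta_0/(1+\delta_0)$, $\ K^{-1}\operatorname{tr}P^2\to1$ and $V/K\to v_0$. Theorem 2 applies for all $n$ and gives the claim. ∎

### C. Proof of Theorem 3(ii)

Here $n=\beta K$. We define $\Sigma,L,E,B,\mathbb Q,\imath$ with $Q=I$, so that $B=I-(I+H^*H)^{-1}$ and $\|E\|\le\frac12$. Put
$$b=\mathbb E\min(|G_{11}|^4,K|G_{11}|^2),\qquad\psi(x)=\min(x^2,|x|).$$
Then $b\to\infty$. We have $\psi(x+y)\le4\psi(x)+4\psi(y)$. Up to constant factors, $\psi$ equals an even convex function, and it also equals $\int_0^1(1-\cos tx)\,t^{-2}dt$.

**Quadratic forms.** Let $h$ be a row of $H$, let $A$ be deterministic and Hermitian with $\|A\|\le1$, and put $q=hAh^*$. We claim that, for large $K$,
$$\mathbb E\psi(q-\mathbb Eq)\le Cb/K,\tag{19}$$
and that the reverse inequality holds, with a different constant, if $A\succeq0$ and $\operatorname{tr}A\ge c_0K$.

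The off-diagonal part of $q$ has second moment $O(1/K)=o(b/K)$. It therefore suffices to treat
$$d=\sum_jd_j,\qquad d_j=\frac{A_{jj}(|G_{1j}|^2-1)}{\sigma^2K}.$$
For (19), split each term according to whether $|G_{1j}|^2\le K$, and center both parts. Bound the first sum in mean square and the second in mean.

For the reverse inequality, let $d_j'$ be the difference of two independent copies of $d_j$. The function $\varphi(t)=\sum_j\mathbb E(1-\cos td_j')$ is bounded by $C$ on $[0,1]$, and $|\mathbb Ee^{\mathrm itd}|^2\le e^{-\varphi(t)}$. Hence $\mathbb E(1-\cos td)\ge c_0\varphi(t)$. Integrating against $t^{-2}$ and using Jensen's inequality gives
$$\mathbb E\psi(d)\ge c_0\sum_j\mathbb E\psi(d_j).$$
A positive fraction of the $A_{jj}$ are bounded below, and each of these contributes at least $c_0b/K^2$. This proves the claim.

**Mean and variance.** Let $h_i$ be the rows of $H$, and for Hermitian $A$ with $\|A\|\le1$ put
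$$D_i=\Big(I+\sum_{l\ne i}h_l^*h_l\Big)^{-1},\qquad q=h_iD_ih_i^*,\qquad q'=h_iD_iAD_ih_i^*.$$
Let $\bar q\le\sigma^{-2}$ and $\bar q'$ be the means of $q$ and $q'$ over $h_i$. Adding row $i$ increases $L$ by $\log(1+q)$ and $\operatorname{tr}AB$ by $q'/(1+q)$, and $|q'|\le q$.

The squared deviations of these increments from their values at $(\bar q,\bar q')$ are at most $C\psi(q-\bar q)+C\psi(q'-\bar q')$. Lemma 3(c) and (19) give, after scaling $A$,
$$\operatorname{Var}L\le Cb,\qquad\operatorname{Var}\operatorname{tr}AB\le Cb\|A\|^2.\tag{20}$$

Next, replace the rows one at a time by Gaussian rows of the same variance. For a Gaussian row, $\mathbb E_{h_i}\log(1+q)\ge\log(1+\bar q)-C/K$. For an original row,
$$\mathbb E_{h_i}\log(1+q)\le\log(1+\bar q)-c_0\,\mathbb E_{h_i}\psi(q-\bar q).$$
At every stage, $\operatorname{tr}D_i\ge K^2/(K+\|H\|_F^2)$. By Markov's inequality this is at least $c_0K$ with probability at least $\frac12$, so the reverse of (19) applies. For Gaussian fading, $\mathbb EL=K\mathcal C+o(1)$ [1, Thm. 1]. Summing over the rows, we get for large $K$
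$$\mathbb EL\le K\mathcal C-c_0b.\tag{21}$$

**The converse.** By permutation invariance, $\bar B=\mu'I+\mu''ee^*$ with $|\mu''|\le1$. The Marčenko–Pastur theorem gives $\mu'\ge c_0$.

For an admissible $X$, write $XX^*=A_0+A_1$, where $A_1$ carries the $k$ eigenvalues that exceed $aK$. The constant $a$ is chosen below. The two noise terms in $sJ$ have variance $O(K^2)$. By (3), (20) and $\operatorname{tr}A_0\le nK-\operatorname{tr}A_1$,
$$\imath\le nL+\operatorname{tr}BA_1-\mu'\operatorname{tr}A_1+O_P(K\sqrt b),\tag{22}$$
uniformly in $X$.

Let $\|\cdot\|_{(k)}$ denote the Euclidean norm of the $k$ largest singular values. It is 1-Lipschitz for the Frobenius norm. Define
$$\mathcal E_{k,j}=\{\|\Sigma^{-1/2}Y\|_{(k)}\ge j\},\qquad\rho=1+\frac1K\sum_{k=1}^K\sum_{j\ge1}\frac{\mathbf 1_{\mathcal E_{k,j}}}{j^2\,\mathbb Q(\mathcal E_{k,j})}.$$
By Lemma 3(d), $\mathbb Q(\mathcal E_{k,j})\le\exp(-(j-C\sqrt{kK})_+^2)$. Projecting on the top $k$ right singular vectors of $X$ shows that the actual output satisfies
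$$\|\Sigma^{-1/2}Y\|_{(k)}\ge\sqrt{\operatorname{tr}BA_1}-\sqrt k\,\|W\|.$$
Take $j$ to be the integer part of the right side, which is $O(K)$. If $k=0$ or $j<1$, use $\rho\ge1$ instead. With probability tending to one, $\|W\|\le C\sqrt K$, and then
$$\log\rho\ge\big(\sqrt{\operatorname{tr}BA_1}-C\sqrt{kK}\big)_+^2-C\log K\ge\operatorname{tr}BA_1-\frac{2C}{\sqrt a}\operatorname{tr}A_1-C\log K.$$
The last step uses $B\preceq I$ and $kK\le\operatorname{tr}A_1/a$.

The constant $C$ does not depend on $a$, so we can choose $a$ with $2C/\sqrt a\le\mu'$. Combining this with (20)–(22) gives, uniformly in $X$,
$$\imath-\log\rho\le nK\mathcal C-c_0Kb+O_P(K\sqrt b).$$
Since $b\to\infty$, Lemma 1 with $\tau=K$ shows that $\epsilon^*(n,M)\to1$ whenever $\log M\ge nK\mathcal C-O(K)$. ∎
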